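\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Large-data relaxation of relativistic fluids]{Large-Data Relaxation of Relativistic Fluids in Expanding Spacetimes With a Sharp Criterion for Homogenization}
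\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time behavior of weak solutions to the $1+3$ dimensional relativistic Euler equations with $p=K\rho$, $0<K<1/3$, on a spatially flat expanding spacetime with slices $\T^3$ or $\R^3$. No smallness, symmetry, or pointwise bound is imposed on the fluid, which may contain shocks, vorticity, and vacuum. The scale factor $a(t)$ is only required to increase to infinity with bounded deceleration parameter. We prove that every finite-energy entropy solution comes to rest and that its rescaled density converges strongly. The limiting density is constant for all solutions if and only if $\int^\infty dt/(a\dot a)=\infty$. Thus the homogeneous fluids are globally asymptotically stable in the energy norm for every decelerated power law, including those for which arbitrarily small perturbations form shocks. On $\T^3$, if $\dot a\to0$, the free energy is $O(a^{-(1-3K)/(2+K)+\epsilon})$, and this exponent is optimal among solutions with nondecreasing total entropy. After averaging over one $e$-fold, the convergence statement needs no entropy condition and extends to measure-valued solutions, which we construct on $\T^3$ for all data. The main estimate shows that the energy dissipated during a few $e$-folds controls all inhomogeneity inside the Hubble radius.
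\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary of Main Results}

The subject of this article is the fate of large and discontinuous solutions to the relativistic Euler equations
\begin{equation}\label{E:EULER}
D_\alpha T^{\alpha\beta}=0,\qquad T^{\alpha\beta}=(\rho+p)u^\alpha u^\beta+p\,(g^{-1})^{\alpha\beta},\qquad p=K\rho .
\end{equation}
Here $\rho\ge0$ is the energy density, $u$ is a future-directed unit timelike vectorfield, and $K$ is the square of the speed of sound. Except in Proposition \ref{P:STIFFER}, we assume $0<K<1/3$. The spacetime is $[1,\infty)\times\Sigma$, where $\Sigma$ is $\R^3$ or $\T^3=(\R/\mathbb Z)^3$, with the prescribed metric
\begin{equation}\label{E:METRIC}
g=-dt^2+a(t)^2\sum_{j=1}^3(dx^j)^2 .
\end{equation}
For each constant $c>0$, the equations have the homogeneous solution
\begin{equation}\label{E:BACKGROUND}
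\rho=c\,a^{-3(1+K)},\qquad u=\partial_t ,
\end{equation}
which is the standard description of matter in cosmology.

Speck \cite{S13} proved that sufficiently fast expansion keeps small smooth perturbations of \eqref{E:BACKGROUND} small and smooth. For slow expansion, shocks form from arbitrarily small data \cite{OO26}, and the classical theory ends. A shock, however, need not carry the fluid away from \eqref{E:BACKGROUND}. We ask whether \eqref{E:BACKGROUND} still describes the fluid at late times, and whether it does so for data that are far from homogeneous. We answer both questions under the following hypotheses.

\begin{center}\textbf{Assumptions on $a(t)$}\end{center}
\begin{align}
&a\in C^2([1,\infty)),\quad a(1)=1,\quad \dot a>0,\quad a(t)\to\infty, \tag*{\textbf{A1}}\\
&q:=-a\ddot a/\dot a^2\ \text{ satisfies }\ |q|\le Q\ \text{ for some constant } Q\ge1. \tag*{\textbf{A2}}
\end{align}
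These impose no minimal rate of expansion. They hold for every power law $t^\alpha$, $\alpha>0$, and for exponential expansion. Assumption \textbf{A2} holds whenever the Einstein tensor of $g$ obeys the dominant energy condition, which is equivalent to $-1\le q\le2$. The outcome is decided by the integral
\begin{equation}\label{E:I}
\cI:=\int_1^\infty\frac{dt}{a\dot a}.
\end{equation}

We call a weak solution \emph{admissible} if it has finite energy and satisfies the integrated form of the entropy inequality (Definition \ref{D:ADMISSIBLE}). On $\T^3$ this just means that the total entropy does not decrease. The precise forms of the following statements are in Sections \ref{S:MAIN}--\ref{S:SHARP}.

\begin{quote}
\textbf{Main Results.} Let $0<K<1/3$ and assume \textbf{A1}--\textbf{A2}.
\begin{enumerate}
\item The solutions \eqref{E:BACKGROUND} are stable in the energy norm within the class of admissible solutions. Every admissible solution, of any size, comes to rest, and $a^{3(1+K)}\rho$ converges strongly to a function $r_\infty(x)$.
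\item If $\cI=\infty$, then $r_\infty$ is a positive constant. If $\cI<\infty$, there are arbitrarily small smooth perturbations of \eqref{E:BACKGROUND} for which $r_\infty$ is not constant.
\item If $\Sigma=\T^3$ and $\dot a\to0$, then the free energy, which controls the squared distance to the limit, is $O(a^{-(1-3K)/(2+K)+\epsilon})$ for every $\epsilon>0$. The exponent cannot be improved in the admissible class.
\item After averaging over one $e$-fold, the convergence and the criterion $\cI=\infty$ for a constant limit hold for all finite-energy distributional and measure-valued solutions, with no entropy condition. On $\T^3$, every finite-energy datum launches a global measure-valued solution, and every smooth datum with $\rho>0$ launches a global distributional solution.
\end{enumerate}
\end{quote}

\begin{remark}
For $a=t^\alpha$ we have $\cI=\infty$ exactly when $\alpha\le1$. For $a\sim t(\ln t)^\beta$ the condition is $\beta\le1/2$. So fast expansion favors regularity, whereas slow expansion favors homogeneity. The flat Friedmann rate $\alpha=2/(3(1+K))$ lies in the range where shocks form, and there the family \eqref{E:BACKGROUND} attracts every admissible solution.
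\end{remark}

\begin{remark}
The metric is prescribed, as in \cite{S13}, and we make no claim about the coupled Einstein--Euler system. We also do not prove that every datum launches an \emph{admissible} weak solution. Statements (1)--(3) hold for all such solutions, so they do not depend on uniqueness or on a method of construction. Statement (4) is unconditional on $\T^3$.
\end{remark}

\subsection{Motivation and earlier work}

The stabilizing role of expansion was first observed in a Newtonian model by Brauer, Rendall, and Reula \cite{BRR}. For the Einstein--Euler system with a positive cosmological constant, stability was proved by Rodnianski and Speck \cite{RS} and Speck \cite{S12} for $0<K<1/3$, and by L\"ubbe and Valiente Kroon \cite{LV} for $K=1/3$. On the backgrounds \eqref{E:METRIC}, Speck \cite{S13} proved stability under a time-integrability condition on $1/a$, and used Christodoulou's theorem \cite{C07} to show that the condition is sharp for $K=1/3$.

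For $0<K<1/3$ and $\Sigma=\T^3$, linear expansion was treated in \cite{FOW,FOOW24}. Fajman, Maliborski, Ofner, Oliynyk, and Wyatt \cite{FMOOW} then identified the critical power $\alpha=2/(3(1-K))$. Stability above it is proved in \cite{FOOW25}. Ofner and Oliynyk \cite{OO26} recently proved that arbitrarily small plane-symmetric data form shocks at and below it. For the coupled system with decelerated expansion, see the stability theorem for polytropes in \cite{BFW}. All of these theorems concern classical solutions with small data.

Much less is known after shocks have formed. Global entropy solutions have been constructed under symmetry assumptions that leave one space variable, for instance in \cite{ST,LR}, and shocks on expanding backgrounds have been studied numerically in \cite{CGL,M25}. We know of no earlier theorem on the late-time behavior of large weak solutions of \eqref{E:EULER}--\eqref{E:METRIC} without symmetry.

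There are analogs for nonrelativistic fluids with friction. Large entropy solutions in one dimension are treated in \cite{HMP}, and convergence in Wasserstein distance is studied in \cite{CCT}. The failure of homogenization when $\cI<\infty$ is a form of overdamping, and for a single linear oscillator the sharp criterion is due to Hatvani, Krisztin, and Totik \cite{HKT}.

\subsection{Outline of the analysis}

In rescaled variables, expansion dissipates a kinetic energy density $k$ at a constant rate per $e$-fold. It does not act directly on the density, and the only available bounds are in $L^1$. The problem is to control the inhomogeneity of the density by $k$.

The four conservation laws express the full \emph{spacetime} gradient of the energy density $e$ as $\dv A+b$, where $|A|^2/e\lesssim k$, and $b$ is harmless at scales below the Hubble radius. The usual elliptic estimates fail in $L^1$, but the sign of $e$ rescues them (Lemma \ref{L:ELLIPTIC}). The use of positivity for this purpose goes back to Allard's strong constancy lemma \cite{A86} and to De Philippis and Rindler \cite{DPR}; see \cite{BW} for a quantitative form. We need a version that is exactly quadratic in $A$, because the dissipation must be summed over infinitely many $e$-folds.

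It follows that $e$ is close to its average $n$ over a Hubble volume. The function $n$ obeys a continuity equation with the same bounds as a heat flow run for a total time $\cI$. If $\cI=\infty$ it becomes constant, and if $\cI<\infty$ it freezes. The optimal exponent comes from a time-local form of Serre's determinant inequality \cite{Se}, together with the Lorentz invariance of $\det T$. It is attained by thin, nearly empty layers.

\subsection{Outline of the article}
\begin{itemize}
\item Sections \ref{S:NOTATION}--\ref{S:ENERGY} contain the notation, the notions of solution, and the free energy.
\item Sections \ref{S:HUBBLE} and \ref{S:COARSE} contain the estimates below and above the Hubble radius.
\item Section \ref{S:MAIN} proves the convergence and stability theorems.
\item Section \ref{S:RATE} determines the optimal decay exponent.
\item Section \ref{S:EXISTENCE} constructs global solutions.
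\item Section \ref{S:SHARP} shows that the conditions $\cI=\infty$ and $K<1/3$ are needed.
\end{itemize}

\section{Notation}\label{S:NOTATION}

\subsection{Time variables}
We set
\[
\Omega=\ln a,\qquad \tau=\int_1^t\frac{dt'}{a}\in[0,\tau_\infty),\qquad \ell=\frac1{\dot a},\qquad \mu=1-3K,\qquad h=\frac\mu\ell .
\]
The function $\ell$ is the comoving Hubble radius, and $\tau_\infty$ may be finite. We regard functions of time as functions of $\tau$ or of $\Omega\in[0,\infty)$, as convenient. We have
\begin{equation}\label{E:TIMES}
d\tau=\ell\,d\Omega,\qquad \frac{d\ell}{d\tau}=\frac{d\ln\ell}{d\Omega}=q,\qquad \cI=\int_0^\infty\ell^2\,d\Omega .
\end{equation}
By \textbf{A2}, $\cI<\infty$ implies $\ell\to0$.

\subsection{Norms and constants}
Unlabeled integrals are over $\Sigma$, and $\|\cdot\|$ is the norm of $L^2(\Sigma)$. For nonnegative functions we write
\[
d_H(e_1,e_2)=\|\sqrt{e_1}-\sqrt{e_2}\|
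\]
for the Hellinger distance. It extends to nonnegative Radon measures by taking densities with respect to any dominating measure. Its square is jointly convex and weak-$*$ lower semicontinuous. On $\T^3$, convergence in $d_H$ is convergence in total variation. Constants in $\lesssim$ and $\approx$ depend only on $K$ and $Q$ unless we say otherwise.

\section{Weak Formulation of the Relativistic Euler Equations}\label{S:WEAK}

Let $r=a^{3(1+K)}\rho$, $U^0=u^0$, and $\vec U=a(u^1,u^2,u^3)$, so that $(U^0)^2=1+|\vec U|^2$. Define
\begin{equation}\label{E:STATES}
\begin{aligned}
k&=(1+K)r|\vec U|^2, & e&=r+k,\\
m&=(1+K)rU^0\vec U, & \Pi&=(1+K)r\,\vec U\otimes\vec U+Kr\,\Id .
\end{aligned}
\end{equation}
Then $e,m,\Pi$ are the components of $a^{3(1+K)}T$ in the orthonormal frame $(\partial_t,a^{-1}\partial_j)$, and $\tr\Pi-3Ke=\mu k$. The equations \eqref{E:EULER} become
\begin{equation}\label{E:SYSTEM}
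\partial_\tau e+\dv m=-hk,\qquad \partial_\tau m+\dv\Pi=-hm .
\end{equation}
From now on $T$ denotes the triple $(e,m,\Pi)$, or the symmetric $4\times4$ matrix with these blocks. We call the triples \eqref{E:STATES} \emph{fluid states}.

For an arbitrary triple $T$ with $\Pi$ symmetric, define the linear functions
\[
k=\frac{\tr\Pi-3Ke}{\mu},\qquad r=e-k,\qquad
M=\begin{pmatrix}e+Kr&m^{\top}\\ m&\Pi-Kr\,\Id\end{pmatrix},
\]
and the closed convex cone $\cC=\{T: r\ge0,\ M\ge0\}$. Fluid states belong to $\cC$, since for them $M=(1+K)r\,U\otimes U$. The lower block of $M$ has trace $k$. Hence, on $\cC$,
\begin{equation}\label{E:CONE}
0\le k\le e,\qquad |m|^2\le(e+Kr)k\le(1+K)ek,\qquad |\Pi-Ke\,\Id|\lesssim k .
\end{equation}

\begin{definition}[\textbf{Solutions}]
A \emph{relaxed solution} is a weak-$*$ measurable family $T(\tau)$ of $\cC$-valued Radon measures on $\Sigma$, locally bounded on $[0,\tau_\infty)\times\Sigma$ uniformly in time, that satisfies \eqref{E:SYSTEM} in distributions. It is a \emph{weak solution} if it is a function whose values are fluid states. We write $\kappa(\tau)=\int k$, and we say that the solution has \emph{finite energy} if
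\[
\sup_\tau d_H(e(\tau),1)<\infty,\qquad \int_0^\infty\kappa\,d\Omega<\infty .
\]
\end{definition}

We take $(e,m)$ to be weakly continuous in $\tau$, and we exclude the zero solution. On $\R^3$ the density at infinity has been normalized to $1$, which is no restriction because \eqref{E:SYSTEM} is invariant under $T\mapsto cT$. On $\T^3$, the total energy $E=\int e$ satisfies
\begin{equation}\label{E:EDOT}
\frac{dE}{d\Omega}=-\mu\kappa,\qquad 0\le\kappa\le E .
\end{equation}
So $E$ is positive and nonincreasing, and \emph{every} relaxed solution on $\T^3$ has finite energy.

\begin{remark}
The equations \eqref{E:SYSTEM} are linear in $T$, and $\cC$ is convex. Therefore weak-$*$ limits of consistent approximations by fluid states are relaxed solutions, whatever oscillations or concentrations they develop. The cone also contains every perfect fluid with $K\rho\le p\le\rho/3$, and sums of such fluids.
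\end{remark}

\section{Entropy and Free Energy}\label{S:ENERGY}

The entropy inequality for \eqref{E:EULER} is $D_\alpha(\rho^{1/(1+K)}u^\alpha)\ge0$, with equality for smooth solutions. In rescaled variables it reads
\begin{equation}\label{E:LOCALENTROPY}
\partial_\tau\sigma+\dv J\ge0,\qquad (\sigma,J)=r^{\frac1{1+K}}(U^0,\vec U).
\end{equation}
In terms of $r$ and $k$,
\begin{equation}\label{E:SIGMA}
\sigma=r^{\frac{1-K}{2(1+K)}}\Big(r+\frac{k}{1+K}\Big)^{1/2},
\end{equation}
and we use this formula on all of $\cC$. For $c>0$, the free energy relative to \eqref{E:BACKGROUND} is
\[
F_c=\int f_c,\qquad f_c=e-(1+K)c^{\frac K{1+K}}\sigma+Kc .
\]
This is the usual relative entropy \cite{D}. The second part of the next lemma is an instance of the causality of the information current \cite{GAH}.

\begin{lemma}[\textbf{Coercivity and Causality}]\label{L:FREE}
On $\cC$ we have $f_c\ge k/2$ and
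\begin{equation}\label{E:COERCIVE}
f_c\approx k+(\sqrt e-\sqrt c)^2 .
\end{equation}
For fluid states, $|m-(1+K)c^{K/(1+K)}J|\le f_c$.
\end{lemma}

\begin{proof}
By scaling, assume $c=1$. The weights $w=(\frac12,\frac{1-K}{2(1+K)},\frac K{1+K})$ sum to $1$. With $y=r+k/(1+K)$,
\begin{equation}\label{E:AMGM}
f_1=\frac k2+(1+K)\big(w_1y+w_2r+w_3-y^{w_1}r^{w_2}\big).
\end{equation}
The difference between the weighted arithmetic and geometric means of three nonnegative numbers is homogeneous of degree one. It vanishes only on the diagonal, and it does so nondegenerately. So the last bracket is comparable to $(\sqrt y-\sqrt r)^2+(\sqrt r-1)^2$. Since $(\sqrt y-\sqrt r)^2\le(\sqrt e-\sqrt r)^2\le k$, we obtain \eqref{E:COERCIVE}.

Let $\nu$ be a unit vector and $z=U^0-\nu\cdot\vec U>0$. Then $2U^0z\ge1+z^2$, and so
\begin{align*}
f_1-\nu\cdot(m-(1+K)J)&=(1+K)rU^0z-Kr+K-(1+K)r^{\frac1{1+K}}z\\
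&\ge(1+K)\big(w_1rz^2+w_2r+w_3-(rz^2)^{w_1}r^{w_2}\big)\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{definition}[\textbf{Admissibility}]\label{D:ADMISSIBLE}
A weak solution is \emph{admissible} if, for all $\tau_1<\tau_2$ in a set of full measure,
\begin{equation}\label{E:ADMISSIBLE}
F_1(\tau_2)+\int_{\tau_1}^{\tau_2}h\kappa\,d\tau\le F_1(\tau_1)\le F_1(0+)<\infty .
\end{equation}
Pointwise-in-time statements about admissible solutions refer to times in this set.
\end{definition}

By \eqref{E:COERCIVE}, admissible solutions have finite energy. A weak solution that satisfies \eqref{E:LOCALENTROPY} and has $F_1$ bounded near $\tau=0$ is admissible. Indeed, it satisfies
\[
\partial_\tau f_1+\dv(m-(1+K)J)\le-hk,
\]
and by Lemma \ref{L:FREE} we may test this with cutoffs whose supports shrink at the speed of light.

On $\T^3$, \eqref{E:EDOT} shows that admissibility means that $S=\int\sigma$ is nondecreasing. In that case \eqref{E:ADMISSIBLE} holds for every $F_c$, and also for
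\begin{equation}\label{E:F}
F:=\min_{c>0}F_c=E-S^{1+K}\approx\kappa+\big\|\sqrt e-\textstyle\int\sqrt e\,\big\|^2\approx\kappa+d_H(e,E)^2 .
\end{equation}

\section{Estimates Inside the Hubble Radius}\label{S:HUBBLE}

Let $B$ be the unit ball of $\R^4$. Fix a radial function $0\le\omega\in C_c^\infty(B)$ with integral $1$.

\begin{lemma}[\textbf{Elliptic Estimate for Positive Functions}]\label{L:ELLIPTIC}
Let $e>0$, the matrix field $A$, and the vectorfield $b$ be smooth on $\overline B$, and suppose that $\nabla e=\dv A+b$. Then, with $c=\int_B\omega e$,
\[
\int_B(\sqrt e-\sqrt c)^2\lesssim\int_B\frac{|A|^2+|b|^2}{e}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $c=1$. Denote the left side by $Y$ and the right side by $X$, and put $Z=X+\sqrt{XY}$. It suffices to prove $Y\lesssim Z$.

Let $\cB$ be the Bogovski\u{\i} operator of Proposition \ref{P:BOG}, with its values extended by zero to $\R^4$. Let $\cT:L^2(\R^4)\to L^2(B)$ be the adjoint of $\nabla\cB$. For $\phi\in L^2(B)$,
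\[
\int_B(e-1)\phi=\int_Be\dv\cB\phi=\int_BA:\nabla\cB\phi-b\cdot\cB\phi .
\]
Thus $e-1=\cT A-\cB^*b$. The kernel $\mathcal N$ of $\cB$ satisfies $|\nabla_x^j\mathcal N(x,y)|\lesssim|x-y|^{-3-j}$ for $j\le2$. So $\cB^*$ is bounded on $L^1$ and $L^2$, and the kernel of $\cT$ satisfies H\"ormander's condition. The field $\cB1\in H^1_0(B)$ is $O(4)$-equivariant, hence radial, and its divergence is smooth and radial. It is therefore Lipschitz, and
\begin{equation}\label{E:MEAN}
\Big|\int_B\cT A'\Big|\lesssim\|A'\|_{L^1}\qquad\text{for all }A'\in L^2 .
\end{equation}

Write $A=A_1+A_2$ and $b=b_1+b_2$, where the first terms are the restrictions to $\{e\le4\}$. Since $e\le4(\sqrt e-1)^2$ when $e\ge4$, the Cauchy--Schwarz inequality gives
\[
\|A_1\|_{L^2}^2+\|b_1\|_{L^2}^2+\|A_2\|_{L^1}+\|b_2\|_{L^1}\lesssim Z .
\]
The Calder\'on--Zygmund decomposition at height $1$ gives $A_2=A_3+A_4$ and a set $O$, the union of the enlarged cubes, such that
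\[
\|A_3\|_{L^2}^2+\|A_4\|_{L^1}+|O|+\|\cT A_4\|_{L^1(B\setminus O)}\lesssim Z .
\]
Hence $e-1=G+H$, where $G=\cT(A_1+A_3)-\cB^*b_1$ and $H=\cT A_4-\cB^*b_2$. Using \eqref{E:MEAN}, we have
\[
\|G\|_{L^2}^2+\|H\|_{L^1(B\setminus O)}+\Big|\int_BH\Big|\lesssim Z .
\]
We now use the sign of $e$. It gives $H\ge-1-|G|$, so the negative part $H_-$ satisfies
\[
\int_{B\cap O}H_-\le|O|+|O|^{1/2}\|G\|_{L^2}\lesssim Z .
\]
Therefore $\|H\|_{L^1}=\int_BH+2\int_BH_-\lesssim Z$. Finally,
\[
(\sqrt e-1)^2\le\min\{|e-1|^2,|e-1|\}\le4G^2+2|H| .\qedhere
\]
\end{proof}

When $e$ is a function, we measure its inhomogeneity inside the Hubble radius by
\[
\cV(\tau)=\big\|\min\{1,\ell|\nabla|\}(\sqrt e-1)\big\|^2 ,
\]
where $\min\{1,\ell|\nabla|\}$ is a Fourier multiplier on $\Sigma$.

\begin{proposition}[\textbf{Dissipation Controls Inhomogeneity}]\label{P:KEY}
Let $T$ be a finite-energy relaxed solution that is given by a function. Then for $s\ge1$,
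\begin{equation}\label{E:KEY}
\int_s^{s+1}\cV\,d\Omega\lesssim\int_{s-1}^{s+2}\kappa\,d\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Fix a time $\tau_0$ with $\Omega_0=\Omega(\tau_0)>1$, and let $\ell_0=\ell(\tau_0)$ and $\varrho=\ell_0/(2Q)$. By \eqref{E:TIMES}, for $|\tau-\tau_0|\le\varrho$ we have $\ell_0/2\le\ell\le3\ell_0/2$, $\varrho h\le1$, and $|\Omega-\Omega_0|\le1$. The interval $|\tau-\tau_0|<\varrho/2$ contains the interval $|\Omega-\Omega_0|<1/(6Q)$.

We write \eqref{E:SYSTEM} as
\[
\partial_\tau e=-\dv m-hk,\qquad K\nabla e=-\partial_\tau m-\dv(\Pi-Ke\,\Id)-hm .
\]
This has the form $\nabla_{\tau,x}e=\dv_{\tau,x}A+b$. By \eqref{E:CONE}, $|A|^2+\varrho^2|b|^2\lesssim ek$ for $|\tau-\tau_0|\le\varrho$. By convexity, this inequality survives mollification in spacetime and the addition of a small constant to $e$. So we may apply Lemma \ref{L:ELLIPTIC} on the four-dimensional ball $B_\varrho$ centered at $(\tau_0,x_0)$, and then remove the regularization. On $\T^3$ we lift to $\R^3$ first. We obtain
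\[
\inf_{c\ge0}\int_{B_\varrho}(\sqrt e-\sqrt c)^2\lesssim\int_{B_\varrho}k .
\]
Consequently
\[
\varrho^{-6}\int_{|\tau-\tau_0|<\varrho/2}\ \iint_{|z|,|z'|<\varrho/2}\big|\sqrt{e}(\tau,x_0+z)-\sqrt e(\tau,x_0+z')\big|^2\lesssim\varrho^{-3}\int_{B_\varrho}k .
\]
We integrate over $x_0\in\Sigma$ and use Plancherel's theorem. The average of $|\exp(i\xi\cdot z)-\exp(i\xi\cdot z')|^2$ over these $z,z'$ is comparable to $\min\{1,\varrho^2|\xi|^2\}$. Hence
\[
\int_{|\Omega-\Omega_0|<1/(6Q)}\cV\,d\Omega\lesssim\int_{|\Omega-\Omega_0|<1}\kappa\,d\Omega .
\]
Covering $(s,s+1)$ by $O(Q)$ intervals gives \eqref{E:KEY}.
\end{proof}

\section{The Coarse-Grained Density}\label{S:COARSE}

In this section $T$ is any finite-energy relaxed solution. Let $G_\ell$ be the Gaussian probability density on $\R^3$ with covariance $\ell^2\Id$, and define
\[
n(\tau)=G_{\ell(\tau)}*e(\tau),\qquad \cD=\kappa+\ell^2\|\nabla\sqrt n\|^2 .
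\]
The function $n$ is positive, smooth in $x$, and locally Lipschitz in $\tau$. By convexity, $d_H(n,1)\le d_H(e,1)$.

\begin{proposition}\label{P:COARSE}
We have $\int_1^\infty\big(\cD+d_H(e,n)^2\big)\,d\Omega\lesssim\int_0^\infty\kappa\,d\Omega<\infty$.
\end{proposition}

\begin{proof}
Mollification in $x$ preserves relaxed solutions and $\kappa$. By lower semicontinuity we may therefore assume that $T$ is a function. Write $w_z(x)=\sqrt{e}(\tau,x-z)$. Plancherel's theorem gives
\begin{equation}\label{E:TRANSLATE}
\|w_z-w_{z'}\|^2\lesssim(1+\ell^{-2}|z-z'|^2)\,\cV .
\end{equation}
By convexity, $d_H(e,n)^2\le\int_{\R^3}\|w_0-w_z\|^2G_\ell(z)\,dz\lesssim\cV$. Next,
\[
\ell\nabla n=-\frac12\iint\frac{z-z'}{\ell}\,(w_z-w_{z'})(w_z+w_{z'})\,G_\ell(z)G_\ell(z')\,dz\,dz' .
\]
The Cauchy--Schwarz inequality yields
\[
\frac{\ell^2|\nabla n|^2}{n}\le\iint\frac{|z-z'|^2}{\ell^2}(w_z-w_{z'})^2\,G_\ell(z)G_\ell(z')\,dz\,dz' .
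\]
By \eqref{E:TRANSLATE}, $\ell^2\|\nabla\sqrt n\|^2\lesssim\cV$. It remains to sum \eqref{E:KEY} over $s=1,2,\dots$.
\end{proof}

To compare $n$ with a fixed density we use
\[
\Phi(n,\bar n)=\frac{(n-\bar n)^2}{n+\bar n}\approx(\sqrt n-\sqrt{\bar n})^2 .
\]
Unlike the Hellinger integrand, this function has bounded first derivatives.

\begin{lemma}\label{L:CHAIN}
Let $\bar n(x)>0$ be smooth, with $\sqrt{\bar n}-1\in H^1(\Sigma)$. Then $\int\Phi(n,\bar n)$ is locally absolutely continuous for $\Omega\ge1$, and
\begin{equation}\label{E:CHAIN}
\Big|\frac{d}{d\Omega}\int\Phi(n,\bar n)\Big|\lesssim\cD+\ell\,\cD^{1/2}\,\|\nabla\sqrt{\bar n}\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_\ell G_\ell=\ell\Delta G_\ell$, equations \eqref{E:TIMES} and \eqref{E:SYSTEM} give
\[
\partial_\Omega n=-\ell\dv j-\mu\,G_\ell*k,\qquad j=G_\ell*m-q\ell\nabla n .
\]
As $G_\ell*T\in\cC$, it follows from \eqref{E:CONE} that $\int|j|^2/n\lesssim\cD$. The function $\Phi_n=1-4\bar n^2/(n+\bar n)^2$ is bounded, and
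\[
\sqrt n\,|\nabla\Phi_n|=\frac{8\bar n\sqrt n\,|\bar n\nabla n-n\nabla\bar n|}{(n+\bar n)^3}\lesssim|\nabla\sqrt n|+|\nabla\sqrt{\bar n}| .
\]
Multiplying the equation for $n$ by $\Phi_n$ and integrating by parts gives \eqref{E:CHAIN}. On $\R^3$ we insert a cutoff at radius $R$. Since $\sqrt n\,|\Phi_n|\lesssim|\sqrt n-\sqrt{\bar n}|$, the error is $O(R^{-1}\ell\,\cD^{1/2}d_H(n,\bar n))$, and it disappears as $R\to\infty$.
\end{proof}

\section{The Convergence and Stability Theorems}\label{S:MAIN}

\begin{theorem}[\textbf{Late-Time Behavior of All Solutions}]\label{T:ALL}
Let $0<K<1/3$, assume \textup{\textbf{A1}--\textbf{A2}}, and let $T$ be a finite-energy relaxed solution on $\T^3$ or $\R^3$. There is a function $r_\infty\ge0$ with $d_H(r_\infty,1)<\infty$ such that
\begin{equation}\label{E:AVERAGED}
\lim_{s\to\infty}\int_s^{s+1}\big(\kappa+d_H(e,r_\infty)^2\big)\,d\Omega=0 .
\end{equation}
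If $\cI=\infty$, then $r_\infty$ is constant. It equals $\lim E$ on $\T^3$ and $1$ on $\R^3$.
\end{theorem}

Since $d_H(r,e)^2\le\kappa$, one may replace $e$ by $r=a^{3(1+K)}\rho$ here and in Theorem \ref{T:STABILITY}.

\begin{proof}
By Proposition \ref{P:COARSE}, it suffices to prove
\begin{equation}\label{E:NCONV}
d_H(n,r_\infty)\to0\qquad\text{as }\Omega\to\infty .
\end{equation}

\emph{The case $\cI<\infty$.} Let $\Lambda(\Omega)=\int_\Omega^\infty\ell^2\,d\Omega'$. The integral of $\ell^2/\Lambda=-(\ln\Lambda)'$ diverges, while that of $\ell^2\|\nabla\sqrt n\|^2$ converges. So there are $\Omega_i\to\infty$ at which $\Lambda\|\nabla\sqrt n\|^2\le1$. Put $\delta_i=\int_{\Omega_i}^\infty\cD\,d\Omega$. Integrating \eqref{E:CHAIN} with $\bar n=n(\Omega_i)$, we find
\[
\sup_{\Omega\ge\Omega_i}d_H\big(n(\Omega),n(\Omega_i)\big)^2\lesssim\delta_i+\delta_i^{1/2}\to0 .
\]
Thus $\sqrt n-1$ is Cauchy in $L^2$, which proves \eqref{E:NCONV}.

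\emph{The case $\cI=\infty$.} Let $r_\infty$ be the constant in the statement. If it is zero, then \eqref{E:NCONV} says only that $E\to0$. Otherwise \eqref{E:CHAIN} shows that $\int\Phi(n,r_\infty)$ has a limit, so we need only prove that $\liminf d_H(n,r_\infty)=0$. Because $\int^\infty\ell^2\,d\Omega=\infty$, Proposition \ref{P:COARSE} gives
\begin{equation}\label{E:LIMINF}
\operatorname*{ess\,lim\,inf}_{\Omega\to\infty}\|\nabla\sqrt n\|=0 .
\end{equation}
On $\T^3$, the Poincar\'e inequality and $\int n=E$ finish the proof.

On $\R^3$ we must also control low frequencies. Constants may now depend on the solution. By \eqref{E:CONE}, at almost every time $\delta=e-1$ and $m$ are sums of an $L^2$ function and a finite measure. Their Fourier transforms satisfy
\[
\partial_\tau\hat\delta+i\xi\cdot\hat m=O(h\kappa),\qquad \partial_\tau\hat m+iK\xi\hat\delta+h\hat m=O(|\xi|\kappa).
\]
So $(K|\hat\delta|^2+|\hat m|^2)^{1/2}$ grows at a rate of at most $C(h+|\xi|)\kappa$. Fix such a time $\tau_1$. If $\lambda\le1/\ell$ throughout $[\tau_1,\tau]$, then
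\[
\|\hat\delta(\tau)\|_{L^2(|\xi|\le\lambda)}\lesssim\|(\hat\delta,\hat m)(\tau_1)\|_{L^2(|\xi|\le\lambda)}+\lambda^{3/2}\int_0^\infty\kappa\,d\Omega .
\]
Let $v=\sqrt n-1$. Then $2v=G_\ell*\delta-v^2$, and $v^2$ is bounded in $L^1$. Splitting frequencies at $\lambda$ gives
\begin{equation}\label{E:SPLIT}
\|v(\tau)\|\le\epsilon(\lambda)+\lambda^{-1}\|\nabla v(\tau)\|\qquad\text{if }\lambda\sup_{[\tau_1,\tau]}\ell\le1,
\end{equation}
where $\epsilon(\lambda)$ is independent of $\tau$ and tends to $0$ with $\lambda$.

If $\ell$ is bounded, we use \eqref{E:LIMINF} in \eqref{E:SPLIT} and then let $\lambda\to0$. If $\ell$ is unbounded, choose $\Omega_i\to\infty$ with $\ell(\Omega_i)=\max_{[0,\Omega_i]}\ell$, and take $\lambda_i=1/\ell(\Omega_i)\to0$. On $[\Omega_i-1,\Omega_i]$ we have $\ell\approx1/\lambda_i$, and the integral of $\cD$ over this interval tends to zero. So the interval contains a time at which $\lambda_i^{-1}\|\nabla v\|=o(1)$. In both cases $\liminf\|v\|=0$.
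\end{proof}

\begin{theorem}[\textbf{Global Stability for Admissible Solutions}]\label{T:STABILITY}
Let $0<K<1/3$, assume \textup{\textbf{A1}--\textbf{A2}}, and let $T$ be an admissible solution.
\begin{enumerate}
\item At all times, $\kappa+d_H(e,c)^2\lesssim F_c(0+)$. Here $c=1$ on $\R^3$, and $c>0$ is arbitrary on $\T^3$.
\item As $t\to\infty$, $\kappa+d_H(e,r_\infty)^2\to0$. If $\cI=\infty$, the constant $r_\infty$ is positive.
\item On $\T^3$ there is $c_0=c_0(K,Q)>0$ such that
\begin{equation}\label{E:RATE}
F(t)\lesssim F(0+)\exp\Big(-c_0\int_1^t\min\{\dot a,\dot a^{-1}\}\,\frac{dt'}{a}\Big).
\end{equation}
If $\cI=\infty$, then also $\kappa+d_H(e,r_\infty)^2\lesssim F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{E:COERCIVE} and \eqref{E:ADMISSIBLE}.

\emph{Part (3).} By \eqref{E:F}, $\min\{1,\ell^2\}F\lesssim\kappa+\cV$. Since $F$ is nonincreasing, \eqref{E:KEY} and \eqref{E:ADMISSIBLE} give
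\[
\min\{1,\ell(s)^2\}\,F(s+2)\lesssim\int_{s-1}^{s+2}\kappa\,d\Omega\lesssim F(s-1)-F(s+2),
\]
where the argument is $\Omega$. Iterating over $s=1,4,7,\dots$ proves \eqref{E:RATE}. The last assertion follows from \eqref{E:F} and the bound $0\le E-\lim E\le F$.

\emph{Part (2) when $\cI=\infty$.} On $\T^3$ we have $r_\infty=\lim E\ge\lim S^{1+K}>0$. For either $\Sigma$, the function $F_{r_\infty}$ is nonincreasing, and its averages tend to zero by \eqref{E:COERCIVE} and \eqref{E:AVERAGED}. So it tends to zero.

\emph{Part (2) when $\cI<\infty$.} The function $\Psi(e)=e-(1+K)e^{1/(1+K)}+K$ is nonnegative and strictly convex. It is the value of $f_1$ at $k=0$, and $\Psi(e)\le f_1$ by \eqref{E:SIGMA}. By \eqref{E:AVERAGED}, the desired convergence holds along some sequence of times. Along that sequence $F_1\to\int\Psi(r_\infty)$, by \eqref{E:COERCIVE} and the generalized dominated convergence theorem. By monotonicity, $F_1\to\int\Psi(r_\infty)$ as $t\to\infty$.

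Since $\ell\to0$, \eqref{E:NCONV} shows that $G_\ell*\frac{e+r_\infty}2\to r_\infty$ in $L^1_{loc}$. Jensen's inequality and Fatou's lemma then give $\liminf\int\Psi(\frac{e+r_\infty}2)\ge\int\Psi(r_\infty)$. Therefore
\[
\int\Big[\frac{\Psi(e)+\Psi(r_\infty)}2-\Psi\Big(\frac{e+r_\infty}2\Big)\Big]+\frac12\int\big[f_1-\Psi(e)\big]\to0 .
\]
Both integrands are nonnegative. So any sequence of times tending to infinity has a subsequence along which both tend to zero almost everywhere. Strict convexity forces $e\to r_\infty$ almost everywhere, and then \eqref{E:SIGMA} forces $k\to0$. Thus $f_1\to\Psi(r_\infty)$ almost everywhere, and also in $L^1$ because the integrals converge. Since $k+(\sqrt e-\sqrt{r_\infty})^2\lesssim f_1+\Psi(r_\infty)$, the generalized dominated convergence theorem completes the proof.
\end{proof}

\section{The Optimal Decay Exponent}\label{S:RATE}

In this section $\Sigma=\T^3$ and $\dot a\to0$. Hence $h\to0$ and $\tau_\infty=\infty$.

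\begin{theorem}[\textbf{Optimal Decay}]\label{T:OPTIMAL}
Let $0<K<1/3$, and assume \textup{\textbf{A1}--\textbf{A2}} and $\dot a\to0$.
\begin{enumerate}
\item For each $\gamma<1/(2+K)$ there is $C=C(\gamma,K,a)$ such that every admissible solution satisfies $F\le C\,F(0+)\,a^{-(1-3K)\gamma}$.
\item For each $\gamma>1/(2+K)$ there are admissible solutions, with $F_1(0+)$ arbitrarily small, for which $a^{(1-3K)\gamma}F$ is bounded below by a positive constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The energy of linear sound waves decays like $a^{-(1-3K)}$, so the optimal exponent is a nonlinear effect. The solutions in part (2) have nondecreasing total entropy, but we do not claim that they satisfy the local inequality \eqref{E:LOCALENTROPY}. Part (1) applies to solutions of \eqref{E:LOCALENTROPY}, and we leave open whether they decay faster.
\end{remark}

\subsection{The upper bound}

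We write $W_2$ for the quadratic Wasserstein distance between measures of equal mass on $\T^3$.

\begin{lemma}\label{L:W2}
If $w\ge0$ has mass $E_0$, then $W_2(w,E_0)\lesssim d_H(w,E_0)$.
\end{lemma}

\begin{proof}
By scaling, let $E_0=1$, and write $d=d_H(w,1)$. Put $\delta=\int(w-4)_+$ and $w'=\min\{w,4\}+\delta$. Then $\delta\le\min\{1,4d^2\}$. Hence $W_2(w,w')^2\lesssim\delta\lesssim d^2$ and $\|w'-1\|\le3d+\delta\lesssim d$. Now apply Proposition \ref{P:OT}(2) to $w'$.
\end{proof}

The next lemma is a time-local form of Serre's inequality \cite{Se}. Its proof follows the second-variation argument for $W_2$, as used for damped fluids in \cite{CCT}.

\begin{lemma}\label{L:SERRE}
Let $\tilde T=(\tilde e,m,\Pi)$ be an integrable, positive semidefinite matrix field on $(0,L)\times\T^3$ with
\[
\partial_\tau\tilde e+\dv m=0,\qquad \partial_\tau m+\dv\Pi=b,\qquad \int\tilde e=E_0>0,\qquad \int\frac{|b|^2}{\tilde e}\le\beta^2 .
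\]
Then $W(\tau)=\frac12W_2(\tilde e(\tau),E_0)^2$ satisfies, in distributions,
\begin{equation}\label{E:SERRE}
W''\le\int\tr\Pi-3E_0^{-1/3}\int(\det\tilde T)^{1/3}+\beta\sqrt{2W} .
\end{equation}
\end{lemma}

\begin{proof}
Mollify in spacetime and add a small constant to $\tilde e$. This preserves the hypotheses, apart from a small change in $E_0$. The conclusion passes to the limit by Fatou's lemma and the weak continuity of $W_2$. So we may assume that all fields are smooth and that $\tilde e>0$.

Let $v=m/\tilde e$ and $\Pi_0=\Pi-\tilde e\,v\otimes v$. Then $\Pi_0\ge0$, $\det\tilde T=\tilde e\det\Pi_0$, and
\[
\tilde e(\partial_\tau v+v\cdot\nabla v)=b-\dv\Pi_0 .
\]
Fix a time $\tau_*$. Let $x+\nabla\psi(x)$ be the optimal map from $\tilde e(\tau_*)$ to $E_0$, as in Proposition \ref{P:OT}(1), and let $X_s$ be the flow of $v$ starting at $\tau_*$. Then
\[
W(\tau_*+s)\le\frac12\int|X_s(x)-x-\nabla\psi(x)|^2\,\tilde e(\tau_*,x)\,dx,
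\]
with equality at $s=0$. The second derivative of the right side at $s=0$ is
\[
\int\tilde e|v|^2-\nabla\psi\cdot(b-\dv\Pi_0)=\int\tr\Pi-\Pi_0:(\Id+\nabla^2\psi)-b\cdot\nabla\psi .
\]
The arithmetic-geometric mean inequality gives $\Pi_0:(\Id+\nabla^2\psi)\ge3(\det\tilde T/E_0)^{1/3}$, and $|\int b\cdot\nabla\psi|\le\beta\sqrt{2W}$. So \eqref{E:SERRE} holds at every time in the sense of upper barriers. Its right side is continuous, so it also holds in distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:OPTIMAL}\textup{(1)}]
Fix a large $L$ and consider an interval $[\tau_0,\tau_0+L]$. Let $h_0$ be the minimum of $h$ on it. As $\tau_0\to\infty$, we have $h_0\to0$ and, by \eqref{E:TIMES}, $h=(1+o(1))h_0$ on the interval. We take $\tau_0$ so large that $h\le2h_0$ and $h_0L^2\le1$.

Apply Lemma \ref{L:SERRE} with
\[
\tilde e=e+\int_{\tau_0}^\tau hk\,d\tau',\qquad b=-hm,\qquad E_0=E(\tau_0).
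\]
Since $\kappa\le2F\le2F(\tau_0)$, we have $0\le E_0-E\lesssim h_0LF(\tau_0)$ and $\beta^2\lesssim h_0^2F(\tau_0)$. By \eqref{E:F} and Lemma \ref{L:W2}, $W\lesssim F(\tau_0)$.

The matrix $T$ is a Lorentz transform of $\diag(r,Kr,Kr,Kr)$. Hence $\det\tilde T\ge\det T=K^3r^4$. With $R=\int r=E-\kappa$ and $Z=E_0^{-1/3}\int r^{4/3}$, inequality \eqref{E:SERRE} gives
\[
W''\le\kappa+3K(R-Z)+Ch_0F(\tau_0).
\]
By H\"older's inequality and $\int r^{1/(1+K)}\le S$,
\[
R^{1+4K}\le S^{1+K}\Big(\int r^{4/3}\Big)^{3K}=(E-F)\,E_0^K\,Z^{3K}.
\]
The arithmetic-geometric mean inequality turns this into $(1+4K)R\le E-F+KE_0+3KZ$. Equivalently,
\[
3K(R-Z)\le(1+K)\kappa-F+K(E_0-E).
\]
We conclude that
\begin{equation}\label{E:VIRIAL}
W''\le(2+K)\kappa-F+Ch_0LF(\tau_0).
\end{equation}

Test \eqref{E:VIRIAL} with a cutoff that takes values in $[0,1]$, equals $1$ on $[\tau_0+1,\tau_0+L-1]$, and has bounded second derivative. With $C$ independent of $L$, we get
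\[
(L-2)F(\tau_0+L)\le(2+K)\int_{\tau_0}^{\tau_0+L}\kappa\,d\tau+CF(\tau_0).
\]
Combining this with \eqref{E:ADMISSIBLE} gives
\[
F(\tau_0+L)\le\frac{1+Ch_0}{1+(L-2)h_0/(2+K)}\,F(\tau_0).
\]
The increment of $\mu\Omega$ over the interval is $(1+o(1))h_0L$. Given $\gamma<1/(2+K)$, we may therefore choose $L$ so that $a^{\mu\gamma}F$ does not increase from $\tau_0$ to $\tau_0+L$ for any large $\tau_0$. Iteration and the monotonicity of $F$ finish the proof.
\end{proof}

\subsection{The lower bound}

We first construct a relaxed solution, and then convert it into a weak solution by the method of De Lellis and Sz\'ekelyhidi \cite{DS}.

\begin{lemma}\label{L:CI}
Let $T$ be a continuous relaxed solution on $[\tau_0,\tau_1]\times\T^3$ with values in the interior of $\cC$. Then there is a weak solution with the same $r$ and $k$, and with the same $(e,m)$ at $\tau_0$ and $\tau_1$.
\end{lemma}

\begin{proof}
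The condition $M>0$ allows us to apply Proposition \ref{P:FEIREISL} to
\[
(w,\bar k,\bar m,H)=a^\mu\big(e+Kr,\ k,\ m,\ \Pi-\tfrac13(\tr\Pi)\Id\big).
\]
With the resulting field $v$, put $m'=m+a^{-\mu}v$ and $\Pi'=m'\otimes m'/(e+Kr)+Kr\,\Id$. Since $|m'|^2=(e+Kr)k$, the triple $(e,m',\Pi')$ is a fluid state with the same $r$ and $k$. The first equation in \eqref{E:SYSTEM} persists because $\dv v=0$. The second can be written as $\partial_\tau(a^\mu m)+\dv(a^\mu\Pi)=0$, and it persists by the equation for $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:OPTIMAL}\textup{(2)}]
Let $T_0=(1,0,K\Id)$. Let $T_1$ be a fluid state moving along the $x^1$-axis, with $0<r_1<1$ and $k_1=K(1-r_1)^2/(1+K)$. A computation gives $e_1<1$ and the Rankine--Hugoniot relation $|m_1|^2=(e_1-1)(\Pi_1^{11}-K)$. As $r_1\to0$,
\[
\frac{f_1(T_1)}{k_1}\to\frac{K/(1+K)+K}{K/(1+K)}=2+K .
\]
Fix $r_1$ so that $\gamma f_1(T_1)>k_1$. For $0<\eta'\ll\eta\ll1$, the triple
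\[
T_*=(1-\eta)T_1+\eta T_0+\eta'\big(0,0,\diag(0,1,1)\big)
\]
lies in the interior of $\cC$ and satisfies $\gamma f_1(T_*)>k_*$, where $k_*=k(T_*)$. Below, a scalar in the momentum slot denotes the $x^1$-component. The difference $D=T_*-T_0=(D_e,D_m,D_\Pi)$ has $D_\Pi$ diagonal, and there is a speed $\lambda$ with $D_m=\lambda D_e$ and $D_\Pi^{11}=\lambda D_m$.

Choose $\chi\in C_c^\infty((0,1);[0,1])$ close to $1$ in $L^1$, and $\epsilon>0$ small, so that $\gamma A_*>B_*$, where
\[
A_*=\frac\epsilon2+\int_0^1f_1(T_0+\chi D)\,ds,\qquad B_*=\epsilon+k_*\int_0^1\chi\,ds .
\]
Let $\theta=\theta_0a^{-\mu\gamma}$, so that $d\theta/d\tau=-\gamma h\theta$. Let $y=N(x^1-\lambda\tau)$, where $N$ is a large integer. Let $\psi$ be the $1$-periodic function of $y$ that equals $\chi(y/\theta)$ on $[0,1]$. We look for a relaxed solution of the form
\[
T=T_0+\psi D+\theta T_2+T_3,
\]
where
\[
T_2=\big(e_2,\ m_2,\ (Ke_2+\tfrac{\mu\epsilon}3)\Id\big),\qquad T_3=\big(0,\ m_3,\ \diag(p_3,-p_3,0)\big).
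\]
Here $e_2,m_2$ are constants, and $m_3,p_3$ are functions of $(\tau,y)$ with zero mean in $y$. Note that $k=\psi k_*+\theta\epsilon$, and that $T_3$ contributes to neither $r$ nor $k$.

Put $s=y/\theta$. With $\partial_\tau$ now taken at fixed $y$, the equations \eqref{E:SYSTEM} reduce to
\begin{align*}
N\partial_ym_3&=-h\big(\gamma D_e\,s\chi'(s)+k_*\chi(s)+\theta(\epsilon-\gamma e_2)\big),\\
N\partial_y(p_3-\lambda m_3)&=-h\big(D_m(\gamma s\chi'(s)+\chi(s))+(1-\gamma)\theta m_2\big)-\partial_\tau m_3-hm_3 .
\end{align*}
The means in $y$ of the terms involving $\chi$ are constant multiples of $h\theta$. So we can choose $e_2$, and $m_2=-D_m\int_0^1\chi\,ds$, to make both right sides have zero mean. Since $h$ is bounded and $|dh/d\tau|\lesssim h^2$, the solutions $m_3,p_3$ are continuous and $O(\theta/N)$, with constants independent of $\theta_0$ and $N$.

The triple $T$ is a convex combination of $T_*+\theta T_2+T_3$ and $T_0+\theta T_2+T_3$. The first is in the interior of $\cC$ if $\theta_0$ is small. For the second, the matrix $M$ has upper entry $1+K+O(\theta)$, mixed entries $O(\theta)$, and lower block $\frac{\theta\epsilon}3\Id+O(\theta/N)$. So it is also in the interior, if $N$ is large and $\theta_0$ is small.

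Finally, $\kappa=B_*\theta$, and
\[
F_1=(1-\theta)f_1(T_0+\theta T_2)+\theta\int_0^1f_1(T_0+\chi D+\theta T_2)\,ds .
\]
This is a smooth function of $\theta$ near $0$. By \eqref{E:AMGM}, it vanishes at $\theta=0$ and has derivative $A_*$ there. For small $\theta_0$, therefore,
\[
\frac{dF_1}{d\tau}=-\gamma h\theta\,(A_*+O(\theta))\le-h\kappa .
\]
Applying Lemma \ref{L:CI} on consecutive time intervals gives a weak solution with the same $F_1$ and $\kappa$. It is admissible, and $F\ge\kappa/2=\frac12B_*\theta_0a^{-\mu\gamma}$.
\end{proof}

\section{Existence of Global Solutions}\label{S:EXISTENCE}

\begin{theorem}[\textbf{Global Existence}]\label{T:EXISTENCE}
Let $\Sigma=\T^3$ and $0<K<1/3$, and assume \textup{\textbf{A1}--\textbf{A2}}. Consider fluid data with $e\in L^1$.
\begin{enumerate}
\item There is a global relaxed solution with these data. For every $c>0$, it satisfies $\kappa+d_H(e,c)^2\lesssim F_c(0)$ at almost every time, where $F_c(0)$ is the free energy of the data.
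\item If the data are smooth and $\rho>0$, there is a global weak solution with these data.
\end{enumerate}
Theorem \ref{T:ALL} applies to both solutions. Neither is claimed to be admissible.
\end{theorem}

\begin{proof}
\emph{Part (1).} Each future timelike vector $V=(e,m)$ determines a unique fluid state through $(e+Kr)(e-r)=|m|^2$ and $0<r\le e$. We allow $V=0$ as well. The fluxes $\mathsf F^j(V)=(m^j,\Pi^{j\cdot})$ are homogeneous of degree one and extend continuously to $|m|\le e$. If $r>0$, the vectors $V\mp\mathsf F^j$ are future timelike, since their Minkowski square is $-(1-K^2)r^2(U^0\mp U^j)^2$.

We use the Lax--Friedrichs scheme with time step $\delta$. On each step we first solve the ODE $\partial_\tau(e,m)=-h(k,m)$ at each point. This is the homogeneous Euler flow. It preserves $\sigma$ and does not increase $e$, so by \eqref{E:SIGMA} it keeps $V$ timelike. At the end of the step we replace $V$ by
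\[
V_*(x)=\frac16\sum_{j,\pm}(V\mp\mathsf F^j)(x\pm3\delta\,\mathbf e_j),
\]
where $\mathbf e_j$ is the standard basis. This preserves $E$.

We claim that it does not decrease $S$. Let $(r_*,U_*)$ be the fluid variables of $V_*(x)\ne0$. By Lemma \ref{L:FREE} and Lorentz covariance, the vector
\[
Y^\alpha=-T^{\alpha\beta}U_{*\beta}-(1+K)\,r_*^{\frac K{1+K}}r^{\frac1{1+K}}U^\alpha+Kr_*U_*^\alpha
\]
is future causal or zero for every fluid state $T$. Here indices are lowered with the Minkowski metric. Average the six inequalities $Y^0\mp Y^j\ge0$, taken at the points $x\pm3\delta\,\mathbf e_j$, and use $-V_*^\beta U_{*\beta}=r_*U_*^0$. The result is
\[
\sigma_*(x)\ge\frac16\sum_{j,\pm}(\sigma\mp J^j)(x\pm3\delta\,\mathbf e_j),
\]
which is trivially true if $V_*(x)=0$. Integration in $x$ proves the claim. So $E$ and every $F_c$ are nonincreasing along the scheme.

For smooth $\phi$, Taylor expansion gives
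\[
\int\phi\,(V_*-V)=\delta\int\mathsf F^j\partial_j\phi+O(\delta^2E).
\]
On compact time intervals, each ODE step changes $V$ by $O(\delta e)$, and so it changes $\mathsf F^j$ by $o(1)e$. The approximations therefore satisfy \eqref{E:SYSTEM} and the initial condition up to errors that vanish in distributions. They are $\cC$-valued and bounded in $L^\infty_\tau L^1_x$, so a subsequence converges weak-$*$ to a relaxed solution. The stated bound follows from \eqref{E:COERCIVE} and lower semicontinuity.

\emph{Part (2).} Work on a compact interval $[\tau_0,\tau_1]$ with a smooth timelike datum $V_0$. The triple $T_b=\theta_0a^{-\mu/2}(1,0,(K+\mu/6)\Id)$ is a relaxed solution in the interior of $\cC$. For small $\theta_0$, part (1) gives a relaxed solution $T'$ whose data are $V_0$ minus those of $T_b$. Let $T''$ be the sum of $T_b$ and the spatial mollification of $T'$ at scale $\delta$. Its components $(e'',m'')$ are Lipschitz in time, and it stays at a distance from the complement of $\cC$ that is bounded below independently of $\delta$.

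Mollify $\Pi''$ in time at scale $\eta$, after reflecting it across the endpoints, and call the result $\Pi$. With $\Pi$ given, \eqref{E:SYSTEM} is a triangular system of linear ODEs for $m$ and $e$, which we solve with data $V_0$. Since $V_0$ is smooth, $(e,m)-(e'',m'')$ is uniformly $O(\delta)+o(1)$ as $\eta\to0$. Thus $(e,m,\Pi)$ is uniformly close to the time mollification of $T''$. If $\delta$ and then $\eta$ are small, it lies in the interior of $\cC$.

Its value $(e,m)(\tau_1)$ is again smooth and timelike, so the construction can be repeated on consecutive intervals that exhaust $[0,\tau_\infty)$. Now apply Lemma \ref{L:CI} on each interval.
\end{proof}

\section{The Sharpness of the Hypotheses}\label{S:SHARP}

\begin{proposition}[\textbf{Frozen Inhomogeneities}]\label{P:FROZEN}
Let $0<K<1/3$, and assume \textup{\textbf{A1}--\textbf{A2}} and $\cI<\infty$. On both $\T^3$ and $\R^3$ there are global smooth admissible solutions, with data arbitrarily close in $H^3$ to those of \eqref{E:BACKGROUND}, for which $r_\infty$ is not constant.
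\end{proposition}

\begin{proof}
Constants here may depend on $\sup\ell<\infty$. We first show that small smooth data launch global solutions, using a corrected energy of the type in \cite{FOOW25}. With $v=m/e$ and $\mathbf W=(\ln e,v)$, homogeneity puts \eqref{E:SYSTEM} in the form
\[
\partial_\tau\mathbf W+A^j(v)\partial_j\mathbf W=-h(0,v)+h\,O(|v|^2),
\]
where the last term is $h$ times a smooth function of $v$. At $v=0$ the principal part is $\partial_\tau\ln e+\dv v$ and $\partial_\tau v+K\nabla\ln e$. The Hessian of $f_1$ with respect to $(e,m)$ symmetrizes the system \cite{D}. By homogeneity and reflection symmetry, it yields a symmetrizer $A^0(v)$ with $A^0(0)=\diag(K,1,1,1)$ whose upper left entry is even in $v$. Let
\[
\mathcal E=F_1+\sum_{1\le|\alpha|\le3}\int\partial^\alpha\mathbf W\cdot A^0\partial^\alpha\mathbf W,\qquad \mathcal G=\ell\,\langle v,\nabla\ln e\rangle_{H^2}.
\]

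Suppose that $\|\mathbf W\|_{H^3}\le\epsilon$ with $\epsilon$ small. Then $\mathcal E\approx\|\mathbf W\|_{H^3}^2$ and $dF_1/d\tau=-h\kappa$. The term containing $\partial_\tau A^0$ is bounded by
\[
C\big(h|v|+|\nabla\mathbf W|\big)\big(|v||\partial^\alpha\mathbf W|^2+|\partial^\alpha v||\partial^\alpha\mathbf W|\big).
\]
Each remaining error term contains a factor of $v$ or one of its derivatives, and those carrying $h$ contain two such factors. The standard product and commutator estimates give, for some $c_1>0$,
\[
\frac{d\mathcal E}{d\tau}\le-c_1h\|v\|_{H^3}^2+C\epsilon\|v\|_{H^3}\|\nabla\mathbf W\|_{H^2}.
\]
Using $|d\ell/d\tau|\le Q$ and $h\ell=\mu$, we also find
\[
\frac{d\mathcal G}{d\tau}\le-\frac K2\,\ell\,\|\nabla\ln e\|_{H^2}^2+Ch\|v\|_{H^3}^2 .
\]
Moreover, $\|v\|_{H^3}\|\nabla\mathbf W\|_{H^2}\lesssim h\|v\|^2_{H^3}+\ell\|\nabla\ln e\|^2_{H^2}$. So for a small fixed $\eta$ and small $\epsilon$, the quantity $\mathcal E+\eta\mathcal G\approx\|\mathbf W\|_{H^3}^2$ is nonincreasing. The continuation principle for symmetric hyperbolic systems gives global existence.

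Now fix $\zeta\in C_c^\infty(\Sigma)$ with $\int\zeta=0$ and $\|\zeta\|=1$. Prescribe $e=1+\epsilon\zeta$ and $m=0$ at a time $\tau_1$. For small $\epsilon$ the solution exists for all later times. By local theory it also extends back to $\tau=0$, where its data tend to those of \eqref{E:BACKGROUND} with $c=1$ as $\epsilon\to0$. We have $\int_{\tau_1}^{\tau_\infty}h\kappa\,d\tau\le F_1(\tau_1)\lesssim\epsilon^2$. So \eqref{E:CONE} and \eqref{E:SYSTEM} give, for $\tau\ge\tau_1$,
\[
\Big|\int\zeta e(\tau)-\epsilon\Big|\le C_\zeta\int_{\tau_1}^{\tau_\infty}(\sqrt\kappa+h\kappa)\,d\tau\le C_\zeta'\Big[\epsilon\Big(\int_{\Omega(\tau_1)}^\infty\ell^2\,d\Omega\Big)^{1/2}+\epsilon^2\Big],
\]
with constants independent of $\tau_1$. Choose $\tau_1$ close to $\tau_\infty$, and then $\epsilon$ small. Then $\int\zeta r_\infty\ge\epsilon/2$, so $r_\infty$ is not constant.
\end{proof}

The last proposition shows that on $\T^3$ the restriction $K<1/3$ cannot be removed. It is a large-data counterpart of the growth of tilt found by Rendall \cite{R04}. We keep the definitions \eqref{E:STATES}, under which \eqref{E:SYSTEM} and \eqref{E:EDOT} hold for weak solutions with any $0<K<1$.

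\begin{proposition}[\textbf{Radiation and Stiffer Fluids}]\label{P:STIFFER}
Let $1/3\le K<1$, assume \textup{\textbf{A1}}, and consider a weak solution on $\T^3$ with nonzero total momentum. If $K=1/3$, then $\kappa/E$ is bounded below by a positive constant. If $K>1/3$, then $\int_0^\infty(1-\kappa/E)\,d\Omega<\infty$.
\end{proposition}

\begin{proof}
The vector $P=a^\mu\int m$ is conserved and nonzero. If $K=1/3$, then $E$ is constant and $|P|^2\le(1+K)E\kappa$. If $K>1/3$, then $\mu<0$ and
\[
\frac{d}{d\Omega}\ln(a^\mu E)=\mu\Big(1-\frac\kappa E\Big).
\]
Since $|m|\le e$, we have $a^\mu E\ge|P|$, and the claim follows by integration.
\end{proof}

\appendix
\section{Results Quoted From the Literature}

\begin{proposition}[\cite{B79,CM}]\label{P:BOG}
Let $B$ and $\omega$ be as in Section \ref{S:HUBBLE}. The operator
\[
\cB\phi(x)=\int_B\mathcal N(x,y)\phi(y)\,dy,\qquad \mathcal N(x,y)=(x-y)\int_1^\infty\omega\big(y+s(x-y)\big)s^3\,ds,
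\]
is bounded from $L^2(B)$ to $H^1_0(B;\R^4)$, and $\dv\cB\phi=\phi-\omega\int_B\phi$.
\end{proposition}

\begin{proposition}\label{P:OT}
Let $w\ge0$ be a density on $\T^3$ with mass $E_0>0$.
\begin{enumerate}
\item \textup{(\cite{CE})} If $w$ is smooth and positive, the optimal map from $w$ to $E_0$ is $x+\nabla\psi(x)$, where $\psi$ is smooth and periodic, $\Id+\nabla^2\psi>0$, and $\det(\Id+\nabla^2\psi)=w/E_0$. Moreover, $W_2(w,E_0)^2=\int|\nabla\psi|^2w$.
\item \textup{(\cite{P})} If $E_0=1$, then $W_2(w,1)\le2\|w-1\|_{\dot H^{-1}}$.
\end{enumerate}
\end{proposition}

The following is the special case of Feireisl's existence theorem for the abstract Euler system \cite{F} in which the coefficients do not depend on the unknown and the subsolution is zero.

\begin{proposition}\label{P:FEIREISL}
Let the scalars $w>0$ and $\bar k$, the vectorfield $\bar m$, and the symmetric trace-free matrix field $H$ be continuous on $[\tau_0,\tau_1]\times\T^3$. Suppose that $\bar m\otimes\bar m/w-H<\frac13\bar k\,\Id$ everywhere. Then there is a bounded vectorfield $v\in C_{weak}([\tau_0,\tau_1];L^2)$, vanishing at $\tau_0$ and $\tau_1$, such that $|\bar m+v|^2=w\bar k$ almost everywhere and
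\[
\dv v=0,\qquad \partial_\tau v+\dv\Big(\frac{(\bar m+v)\otimes(\bar m+v)}{w}-\frac{\bar k}3\Id-H\Big)=0 .
\]
\end{proposition}

\end{document}
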